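\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\YM}{\mathcal{YM}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title[Traces on the Skein Algebra of a Closed Surface]{Traces on the Kauffman Bracket Skein Algebra of a Closed Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all traces on the Kauffman bracket skein algebra of a closed orientable surface of genus $g\geq 2$, for every parameter $t$ that is not a root of unity. They form a space of dimension $2^{2g}+g$ if $g\geq 3$, and of dimension $34$ if $g=2$. At $t=-1$ the Poisson traces form a space of dimension $2^{2g+1}+g$. The Yang-Mills measure is expressed by Eisenstein series and $g+1$ explicit traces that are rational in $t$.
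\end{abstract}

\maketitle

\section{Introduction}

The skein algebra $K_t(\Sigma_g)$ quantizes the $SL_2$-characters of a closed surface, and a trace on it plays the part of an integral. Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} constructed one such integral, the Yang-Mills measure. It is a diffeomorphism invariant trace, given by an infinite series when $|t|\neq 0,1$ and by a finite sum at certain roots of unity. At $t=-1$ it is the symplectic measure. The series diverges at generic points of the unit circle. Their theorem leaves one asking what the other traces are, and what becomes of this one where the series fails.

On the torus there are five independent traces \cite{BFK,Mc}. In higher genus, Frohman and Kania-Bartoszy\'nska \cite{FK} rewrote the Yang-Mills measure as a state sum, and further traces have come from quantum invariants of $\Sigma_g\times S^1$. March\'e and Santharoubane \cite{MS} extracted a Laurent polynomial from the asymptotics of these invariants. Gilmer and Masbaum \cite{GM} used them to bound the dimension of the skein module of $\Sigma_g\times S^1$ over $\QQ(t)$ from below by $2^{2g+1}+2g-1$, and Detcherry and Wolff \cite{DW} proved that the bound is sharp. Any linear functional on that module restricts to a trace on the skein algebra; see also \cite{Ga}. This gives no upper bound for the number of traces, because a trace need not extend to links that run around the circle. To our knowledge the space of traces had not been determined for any $g\geq 2$.

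We determine it for every $g\geq2$ and every $t\neq 0$ that is not a root of unity, including those on the unit circle. The same computation gives the Poisson traces of the $SL_2(\CC)$-character variety, which are the linear functionals on its coordinate ring that vanish on Poisson brackets. A trace of either kind is specified freely by its values on an explicit list of skeins (Theorem \ref{main}), and the dimensions are as follows.
\[
\begin{array}{l|cc}
 & g=2 & g\geq 3\\ \hline
\text{traces, $t$ not a root of unity} & 34 & 2^{2g}+g\\
\text{Poisson traces, $t=-1$} & 34 & 2^{2g+1}+g\\
\text{traces over $\QQ(t)$ that extend to $\Sigma_g\times S^1$} & 17 & 2^{2g}+g-1
\end{array}
\]
In genus two the character variety has a symplectic resolution, whose sixth Betti number is $34$ \cite{FeM}. The count of Poisson traces thus agrees with a conjecture of Etingof and Schedler \cite{ES}.

The classification puts the Yang-Mills measure in closed form. There are diffeomorphism invariant traces $\tau_0,\dots,\tau_{g-1},\sigma$, rational in $t$ with poles only at $0$ and at roots of unity, such that
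\[
\YM=\tau_0\pm\sigma+\sum_{k=1}^{g-1}\Big(\sum_{n\geq1}\frac1{[n]^{2k}}\Big)\tau_k .
\]
The sign records whether $|t|<1$ or $|t|>1$. So the divergence on the unit circle is confined to $g-1$ scalars, which are combinations of Eisenstein series. Such series are familiar from the closely related Schur indices of gauge theory \cite{BSR}. The traces $\tau_k$ also give the measure at roots of unity. The trace $\sigma$ is not seen there, and it prevents the Yang-Mills measure from extending to $\Sigma_g\times S^1$ for generic $t$.

Our upper bound owes two ideas to \cite{DW}: commuting a curve past a fractional Dehn twist of a multicurve, and simplifying a dual graph. Their reduction also uses links that run around the circle. These are not available here, and we replace them by an induction on complementary regions and by relations that exist only when $g\geq3$. The lower bound uses the theorem of \cite{BFK} on both sides of the unit circle, a computation from \cite{GM}, and, in genus two, an action of $\mathfrak{sp}_4$.

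Section 2 fixes notation and states what we use about the Yang-Mills measure. In section 3 we find a finite spanning set for the skein algebra modulo commutators. Section 4 gives the closed form, and section 5 completes the classification. Section 6 treats roots of unity and the comparison with $\Sigma_g\times S^1$.

\section{Preliminaries}

Let $\Sigma=\Sigma_g$ be closed, connected and oriented, with $g\geq 2$. Diffeomorphisms preserve orientation. Put
\[
h=t-t^{-1},\quad \nu_n=\frac{t^n-t^{-n}}{h},\quad q=t^2,\quad u=q+q^{-1},\quad [n]=\frac{q^n-q^{-n}}{q-q^{-1}} .
\]
We work over the ring $\R=\QQ[t^{\pm1},\nu_2^{-1},\nu_3^{-1},\dots]$. Its elements can be evaluated at $t=-1$ and at any $t\neq0$ that is not a root of unity. Note that
\[
\nu_3=u+1,\qquad \nu_4=u\nu_2,\qquad u^2-4=h^2\nu_2^2 .
\]
In particular $u$ and $u+1$ are units, while $h$ is not.

Let $K$ be the Kauffman bracket skein algebra of $\Sigma$ over $\R$. It is spanned by framed links in $\Sigma\times I$, and the product $*$ is stacking. A crossing equals $t$ times one smoothing plus $t^{-1}$ times the other, and a trivial loop equals $-u$. Specializing $t$ gives the complex algebra $K_t(\Sigma)$. A {\em multicurve} is a closed $1$-manifold in $\Sigma$, possibly empty, with no contractible component. The isotopy classes of multicurves are a basis of $K$ \cite{P}. A {\em region} of a closed $1$-manifold is a component of $\Sigma$ cut along it.

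A crossing change alters a link by a multiple of $h$, so we may define
\[
\{x,y\}=\frac{x*y-y*x}{h},\qquad C=K/\{K,K\}.
\]
Here $\{K,K\}$ is the span of all brackets. The homology class of a link gives a grading $C=\bigoplus_\xi C_\xi$, with $\xi\in H_1(\Sigma;\ZZ_2)$. When $t$ is not a root of unity, the traces on $K_t(\Sigma)$ are the linear functionals on the specialization of $C$ at $t$.

The algebra $K_{-1}(\Sigma)$ is commutative and finitely generated. It is the coordinate ring of the $SL_2(\CC)$-character variety, a knot in the class $x\in\pi_1(\Sigma)$ corresponding to the function $-\tr x$ \cite{Bu,PS,CM}. The bracket specializes to Goldman's \cite{Go,BFK0}: for a constant $c\neq0$,
\begin{equation}\label{goldman}
\{\tr x,\tr y\}=c\sum_{p\in x\cap y}\operatorname{sign}(p)\,\big(\tr x_py_p-\tr x_py_p^{-1}\big),
\end{equation}
where $x_p,y_p$ are the two loops based at $p$. So the linear functionals on the specialization of $C$ at $-1$ are the Poisson traces. Let $\epsilon:K_{-1}(\Sigma)\to\CC$ be evaluation at the trivial representation. It sends an $n$-component link to $(-2)^n$. By (\ref{goldman}) and the Leibniz rule, $\epsilon$ is a Poisson trace.

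Finally we recall the construction of \cite{BFK}. Let $s_i$ be the core of an annulus colored by the $i$-th Jones-Wenzl idempotent, and let $\Delta_i=(-1)^i[i+1]$. Then $s_1*s_i=s_{i-1}+s_{i+1}$, with $s_{-1}=0$. On a surface with boundary, the Yang-Mills measure is computed by cutting along proper arcs down to a disk and taking the Kauffman bracket. At each arc one fuses the strands that cross it and keeps the term colored $0$. If two strands colored $i$ and $j$ cross the arc, the result is zero unless $i=j$. In that case the strands are joined on each side of the arc, at the cost of a factor $\Delta_i^{-1}$. For the closed surface, remove a disk, place $s_i$ along its boundary, and set
\begin{equation}\label{defYM}
\YM(x)=\sum_{i\geq0}\Delta_i\,\YM_{\Sigma\setminus \mathrm{disk}}(x*s_i).
\end{equation}
By \cite[Theorems 1 and 2]{BFK} this converges and defines a trace on $K_t(\Sigma)$ when $|t|\neq0,1$. At $t=e^{\pi i/2r}$ one sets $s_{r-1}=0$ and sums over $i\leq r-2$. The result is a multiple of the trace of $x$ on the Witten-Reshetikhin-Turaev space of $\Sigma$ \cite[Section 5]{BFK}. In all cases $\YM$ vanishes on links that are nonzero in $H_1(\Sigma;\ZZ_2)$, since such a link crosses some arc an odd number of times.

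\section{Multicurves Modulo Commutators}

In this section, equations between curves on $\Sigma$ hold in $C$.

Let $m$ be a closed $1$-manifold, and let $\delta$ be a simple closed curve meeting it transversely in $N\geq3$ points. Identify a neighborhood of $\delta$ with $A=(\mathbb{R}/N\ZZ)\times[-1,1]$, so that $m\cap A$ consists of the vertical segments at the half-integers. The arc of $\delta\setminus m$ containing $j\in\ZZ_N$ is {\em gap} $j$. Let $\rho^km$ be the result of replacing each vertical segment by the segment from $(x,-1)$ to $(x+k,1)$.

The curves $\rho m$ and $\delta$ cross once at each integer. Smoothing every crossing one way gives $m$, and smoothing every crossing the other way gives $\rho^2m$. For $S\subset\ZZ_N$, let $m_S$ be obtained by using the second smoothing at the points of $S$ and the first elsewhere. The following is the relation used in \cite[Section 3.1]{DW}.

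\begin{lemma}[{\bf The Rotation Lemma}]\label{rot}
$\displaystyle\sum_{S\subset\ZZ_N}\nu_{N-2|S|}\,m_S=0$.
\end{lemma}

\begin{proof}
The coefficient of $m_S$ is $t^{N-2|S|}$ in one of the products $\delta*\rho m$ and $\rho m*\delta$, and is its inverse in the other. So the sum is $\pm\{\delta,\rho m\}$.
\end{proof}

To use the lemma we must identify the $m_S$. Call the components of $\Sigma\setminus(m\cup\delta)$ {\em pieces}, and let $I_j$ and $O_j$ be the pieces just below and just above gap $j$. The four quadrants at the $j$-th crossing lead to $I_{j-1}$, $I_j$, $O_{j+1}$ and $O_j$, in cyclic order. Hence the regions of $m_S$ are assembled from the pieces by attaching one band for each $j$:
\begin{equation}\label{bands}
\text{from $I_j$ to $O_j$ if $j\notin S$},\qquad\text{from $I_{j-1}$ to $O_{j+1}$ if $j\in S$}.
\end{equation}
If no two elements of $S$ are adjacent, then $m_S$ is the result of surgery on $m$ along the gaps in $S$. Symmetrically, the $m_S$ with $|S|=N-1$ are the $N$ surgeries on $\rho^2m$ along a single arc of $\delta\setminus\rho^2m$.

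The curves $\delta$ will be built from arcs in the regions of $m$. An arc joining two different boundary circles of a connected surface does not separate it. Therefore arcs that join boundary circles in the pattern of a forest can be drawn disjointly, with prescribed endpoints, and their complement is connected.

A component of $m$ is {\em interior} to a region if that region lies on both sides of it.

\begin{prop}\label{regions}
The module $C$ is spanned by the multicurves with one region, together with those that have two regions and no interior component.
\end{prop}

\begin{proof}
Let $F_d\subset C$ be spanned by the multicurves with at most $d$ regions. Erasing the boundary of a disk region does not increase the number of regions that are not disks. So $F_d$ contains every closed $1$-manifold with at most $d$ such regions. Let $m$ be a multicurve with $d$ regions that is not of the listed kinds. It suffices to prove that $m\in F_{d-1}$. Form the simple graph $G$ whose vertices are the regions, two distinct regions being joined if they share a component of $m$.

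Suppose first that $G$ has a cycle, of length $N\geq3$. Let $\delta$ run once around it. Each region is a single piece. By (\ref{bands}), any $j\in S$ joins two different regions, so $m_S\in F_{d-1}$ for all $S\neq\emptyset$. As $\nu_N$ is a unit, the Rotation Lemma gives $m\in F_{d-1}$.

Now suppose that $G$ is a tree. Let $R_0,\dots,R_k$ be the path between two leaves, and choose a component $c_i$ between $R_{i-1}$ and $R_i$. If $k=1$ then $d=2$, so $R_0$ or $R_1$ has an interior component. Let $\mu\geq 0$ be the sum of $-\chi(R)$ over those $R\in\{R_0,R_k\}$ that have no interior component. We argue by induction on $\mu$. Choose a simple closed curve $\ell$ as follows.
\begin{itemize}
\item[(a)] If $R_0$ has an interior component, $\ell$ crosses it once and otherwise lies in $R_0$.
\item[(b)] If not, and $R_0$ has positive genus, $\ell$ is a nonseparating curve in $R_0$.
\item[(c)] Otherwise $R_0$ is planar and not a disk. It has a second boundary curve $c_1'$, which also borders $R_1$. Let $\ell$ cross $c_1$ and $c_1'$ once each and miss the rest of $m$.
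\end{itemize}
Choose $\ell'$ in the same way at $R_k$, disjoint from $\ell$. Join $\ell$ to $\ell'$ by an arc $e$ that follows the path, crossing the $c_i$ in order. The arc starts in $R_0$ in cases (a) and (b) and in $R_1$ in case (c), and likewise at its other end. Every region stays connected when it is cut along $\ell$, $\ell'$ and $e$ in turn, because each cut other than the curve in (b) joins two different boundary circles.

Let $\delta$ be the band sum of $\ell$ and $\ell'$ along $e$. Each region has one {\em large} piece. A region that $e$ crosses completely has one more piece, a rectangle inside the band. All the rectangles lie on one side of $\delta$, which we take to be the lower side. Thus every $O_j$ is large. The gaps lie, in cyclic order, in
\[
R_0,R_1,\dots,R_{k-1},R_k,R_{k-1},\dots,R_1,
\]
except that an end region of type (a) occurs twice in succession. Call a gap {\em turning} if it lies in an end region of type (b) or (c). Gaps $j-1$ and $j+1$ lie in the same region exactly when $j$ is turning.

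Every band in (\ref{bands}) has an end on a large piece. So a region of $m_S$ with no large piece is a single rectangle, hence a disk. It follows that $m_S\in F_{d-1}$ unless the $d$ large pieces lie in different regions of $m_S$. Suppose that they do. We claim that all gaps in $S$ are turning.

Call $j$ {\em good} if $I_j$ and $O_j$ lie in the same region of $m_S$. A gap in $R_0$ or $R_k$ is good, since there $I_j=O_j$. In particular turning gaps are good. If $j-1$ is good and $j$ is not turning, then $j\notin S$, for otherwise the distinct large pieces $O_{j-1}$ and $O_{j+1}$ would be joined through $I_{j-1}$. Hence $j$ is good as well. Going once around $\delta$ from $R_0$ proves the claim.

It remains to consider nonempty sets $S$ of turning gaps. Surgery along a turning gap cuts an end region along a nonseparating arc and adds a $1$-handle to its neighbor. The neighbor does not contribute to $\mu$: either it is not an end region, or $k=1$ and it has an interior component. If a disk is created then $m_S\in F_{d-1}$. If not, $m_S$ is a multicurve with the same graph $G$, the same interior components, and smaller $\mu$, so $m_S\in F_{d-1}$ by induction. The Rotation Lemma again gives $m\in F_{d-1}$.
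\end{proof}

There are finitely many such multicurves up to diffeomorphism, so we turn to the action of the mapping class group.

\begin{lemma}\label{twist}
Let $T$ be the Dehn twist about a simple closed curve $\delta$. Then $T^2$ acts trivially on $C$, and $T$ acts trivially on $C_\xi$ if $\delta\cdot\xi=0$.
\end{lemma}

\begin{proof}
Let $\T$ be the skein module over $\R$ of an annulus around $\delta$, with $N$ marked points on each boundary circle. It is free on the crossingless diagrams without contractible loops \cite{P}. Put $\ad=\{\delta,\cdot\}$ and $M=\T/\ad\T$. Let $\phi=T-1$ if $N$ is even, and $\phi=T^2-1$ if $N$ is odd. It suffices to show that $\phi M=0$ and then glue in the part of a multicurve outside the annulus. Note that $\phi$, $\ad$ and left multiplication by $\delta$ commute.

For $i\equiv N \pmod 2$, let $\T_i$ be spanned by the diagrams with at most $i$ through strands, and let $M_i$ be its image in $M$. Both $\ad$ and $\phi$ vanish on $\T_0$. For $i>0$, let $\rho$ shift the through strands by one step. It permutes the basis of $\T_i/\T_{i-2}$ with infinite orbits. For a suitable direction of $\rho$, on this quotient
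\[
\delta*{}=t^i\rho+t^{-i}\rho^{-1},\qquad \ad=\nu_i(\rho-\rho^{-1}),\qquad T=\rho^{\pm i}.
\]
So $\ad$ is injective on these quotients, and $\T_i\cap\ad\T=\ad\T_i$ for all $i\geq0$. Consequently $M_0=\T_0$, which is free over $\R[\delta]$. For $i>0$, the module $M_i/M_{i-2}$ is obtained from $\T_i/\T_{i-2}$ by setting $\rho^2=1$. It is free over $\R$, it is killed by $\phi$, and $\delta^2$ acts on it as $(t^i+t^{-i})^2$.

Thus for $j>0$ the operator $f_j=\delta^2-(t^j+t^{-j})^2$ maps $M_j$ into $M_{j-2}$ and is injective on $M_{j-2}$. Suppose that $\phi M_{j-2}=0$, and let $x\in M_j$. Then $\phi x\in M_{j-2}$ and $f_j\phi x=\phi f_jx=0$, so $\phi x=0$. Induction on $j$ finishes the proof.
\end{proof}

\begin{cor}\label{mcg}
A diffeomorphism that fixes $\xi$ acts trivially on $C_\xi$.
\end{cor}

\begin{proof}
Dehn twists generate the mapping class group, which settles $\xi=0$. Let $f$ fix $\xi\neq0$. By a theorem of Humphries \cite{Hu}, the mapping classes that act trivially on $H_1(\Sigma;\ZZ_2)$ are products of squares of Dehn twists. So it suffices to write the action of $f$ on $H_1(\Sigma;\ZZ_2)$ as a product of transvections $T_v(x)=x+(x\cdot v)v$ with $v\cdot\xi=0$.

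Choose $\eta$ with $\eta\cdot\xi=1$, and put $v=f\eta+\eta$. Then $v\cdot\xi=0$. We have $f\eta=T_v\eta$ if $v\cdot\eta=1$, and $f\eta=T_\xi T_{v+\xi}\eta$ otherwise. So we may assume that $f$ fixes $\xi$ and $\eta$. It then lies in the symplectic group of their orthogonal complement, which is generated by its transvections.
\end{proof}

By Corollary \ref{mcg} and the classification of surfaces, the following elements of $C$ are well defined. For $\xi\neq0$ and $1\leq n\leq g$, let $U_n^\xi$ be any multicurve with one region, $n$ components and homology class $\xi$. For $a+b=2g-2$ with $a,b\geq 0$, let $X_{a,n}=X_{b,n}$ be any multicurve with $n$ components, none of them interior, and two regions of Euler characteristics $-a$ and $-b$. It exists when $n\equiv a \pmod 2$ and $1\leq n\leq\min(a,b)+2$, and it lies in $C_0$. Put
\[
X_a=\begin{cases}X_{a,1}&a\text{ odd},\\ X_{a,2}&a\text{ even},\end{cases}
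\qquad D^0=X_{1,3}-X_{1,1},\qquad D^\xi=U_2^\xi-U_1^\xi .
\]
For example, $X_0$ is two parallel copies of a nonseparating curve, $X_1$ bounds a one-holed torus, and $X_{1,3}$ bounds a pair of pants.

\begin{prop}\label{span}
The module $C_0$ is spanned by $\emptyset,X_0,\dots,X_{g-1}$ and $D^0$. For $\xi\neq0$, the module $C_\xi$ is spanned by $U_1^\xi$ and $D^\xi$. If $g\geq3$, then $h^2D^\xi=0$ for every $\xi$, including $\xi=0$.
\end{prop}

\begin{proof}
For $N=3$ and $N=4$ the Rotation Lemma reads
\begin{equation}\label{small}
\kappa_N\,(m-\rho^2m)+\sum_{|S|=1}m_S-\sum_{|S|=N-1}m_S=0,
\end{equation}
where $\kappa_3=u+1$ and $\kappa_4=u$. We apply it four times. Surgery along an arc merges two components if its ends lie on different ones. If both ends lie on one component, the surgery splits it when the arc meets it twice from the same side, and leaves it connected otherwise. In each application below, every region of $m$ is a single piece and every band in (\ref{bands}) joins a piece to itself. So $m_S$ has as many regions as $m$, and it has the same homology class. We omit the superscript $\xi$.

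First take $m=U_n$ with $n\geq3$, and let $\delta$ cross three components once each. Each surgery on $m$ merges two of them. In $\rho^2m$ they form one curve, which always crosses $\delta$ in the same direction, so each surgery leaves it connected. Thus
\begin{equation}\label{r1}
(u+1)(U_n-U_{n-2})+3(U_{n-1}-U_{n-2})=0 .
\end{equation}
With Proposition \ref{regions}, this shows that $U_1$ and $U_2$ span $C_\xi$.

Next let $g\geq3$ and $m=U_3$, with components $c_1,c_2,c_3$. Write $c_i^\pm$ for the sides of $c_i$. Build $\delta$ from arcs joining $c_1^+$ to $c_2^-$, then $c_2^+$ to $c_1^+$, then $c_1^-$ to $c_3^-$, and then $c_3^+$ to $c_1^-$. These form a forest. In $\rho^2m$ the two arcs of $c_1\setminus A$ form one curve, and $c_2\setminus A$ and $c_3\setminus A$ form another. In both $m$ and $\rho^2m$, consecutive points on $\delta$ belong to different components. Thus
\begin{equation}\label{r2}
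u(U_3-U_2)+4(U_2-U_1)=0 .
\end{equation}
Eliminating $U_3$ from (\ref{r1}) and (\ref{r2}) gives $(u^2-4)(U_2-U_1)=0$, that is, $h^2D^\xi=0$.

Now take $m=X_{a,n}$ with $n\geq4$, and let $\delta$ cross four components once each. The gaps alternate between the two regions. Each piece receives two bands in $\rho^2m$, as it does in $m$, and the four components merge in opposite pairs. So $\rho^2m=X_{a,n-2}$. Every surgery on $m$ or $\rho^2m$ merges two components. It changes $a$ by $-1$ or $+1$ according to the region that is cut. Thus
\begin{equation}\label{r3}
u(X_{a,n}-X_{a,n-2})+2\sum_{\pm}(X_{a\pm1,n-1}-X_{a\pm1,n-3})=0 .
\end{equation}
For $1\leq a\leq 2g-3$, put $W_a=X_{a,3}-X_{a,1}$ if $a$ is odd and $W_a=X_{a,4}-X_{a,2}$ if $a$ is even. Then $W_a=W_{2g-2-a}$ and $W_1=D^0$. By (\ref{r3}), $C_0$ is spanned by $\emptyset$, the $X_a$, and the $W_a$ with $a$ odd. This finishes the case $g=2$.

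Finally take $m=X_{a,3}$ with $a\geq3$. Let $R$ be the region with $\chi(R)=-a$, which has positive genus, and let $R'$ be the other. Build $\delta$ from a nonseparating arc in $R$ from $c_1$ to itself, an arc in $R'$ from $c_1$ to $c_2$, an arc in $R$ from $c_2$ to $c_3$, and an arc in $R'$ from $c_3$ to $c_1$. Number the vertical segments so that $1,2$ lie on $c_1$, $3$ on $c_2$, and $4$ on $c_3$. Outside $A$, the lower ends of $1$ and $2$ are joined, as are their upper ends, the two ends of $3$, and the two ends of $4$. Joining lower end $i$ to upper end $i+2$ produces a single curve, so $\rho^2m=X_{a,1}$. Its four surgeries sum to $2X_{a-1,2}+2X_{a+1,2}$. Those on $m$ sum to $X_{a-1,4}+X_{a-1,2}+2X_{a+1,2}$. Thus
\begin{equation}\label{r4}
uW_a+W_{a-1}=0\qquad(a\text{ odd},\ 3\leq a\leq2g-3).
\end{equation}

Let $a$ be even, with $2\leq a\leq 2g-4$. Applying (\ref{r4}) at $a+1$ and at $2g-1-a$ gives $W_{a+1}=W_{a-1}=-W_a/u$. So all the $W$'s of odd index equal $D^0$. Equation (\ref{r3}) with $n=4$ now becomes $(4-u^2)D^0=0$.
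\end{proof}

\section{The Yang-Mills Measure in Closed Form}

The measure is determined by its values on the spanning set, and we now compute them. Let
\[
z_j=\frac{[j+1]}{[j]},\qquad w(z)=z^2-uz+1,\qquad Z_k(t)=\sum_{j\geq1}\frac1{[j]^{2k}} .
\]
For $k\geq 1$ the series $Z_k$ is holomorphic on $|t|\neq0,1$. The identities $[j-1]+[j+1]=u[j]$ and $[j]^2-u[j][j+1]+[j+1]^2=1$ give
\begin{equation}\label{zid}
\begin{gathered}
z_1=u,\qquad \frac1{z_j}=u-z_{j+1},\\
w(z_j)=\frac1{[j]^2},\qquad \frac{w(z_j)}{z_j}=\frac1{[j][j+1]} .
\end{gathered}
\end{equation}
For $0\leq a\leq g-1$, define the Laurent polynomial
\[
P_a(z)=(-1)^a\,(z+z^{-1}-u)^{g-1}\,(z^{g-1-a}+z^{a+1-g}).
\]
The next lemma is a case of the state sum of \cite{FK}. We include its short derivation.

\begin{lemma}\label{values}
For $|t|\neq0,1$ we have $\YM(\emptyset)=Z_{g-1}$ and
\[
\YM(X_{a,n})=\sum_{j\geq1}P_a(z_j).
\]
At $t=e^{\pi i/2r}$ the same holds, with the first sum stopped at $j=r-1$ and the second at $j=r-2$. In all cases $\YM(D^0)=0$.
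\end{lemma}

\begin{proof}
For the empty skein, $2g$ cuts turn $s_i$ into a circle in a disk. So the $i$-th term of (\ref{defYM}) is $\Delta_i^{2-2g}$.

For $X_{a,n}$, remove the disk from the region of Euler characteristic $-b$. There are $b+1$ arcs, with ends on the boundary of the disk, that cut this region into $n$ annuli. They contribute $\Delta_i^{-b-1}$. What remains is a copy of the other region, with $s_{i-1}+s_{i+1}$ along each boundary circle. Cut it to a disk along $a+1$ arcs. A term survives only if all the circles carry the same color $i'$, and it then contributes $\Delta_{i'}^{-a}$. Hence
\[
\YM(X_{a,n})=\sum_{|i-i'|=1}\Delta_i^{-b}\Delta_{i'}^{-a}
=(-1)^a\sum_{j\geq1}\Big(\frac1{[j]^a[j+1]^b}+\frac1{[j]^b[j+1]^a}\Big).
\]
Now apply (\ref{zid}). At a root of unity the colors $i,i'$ are at most $r-2$.
\end{proof}

Let $V$ be the free $\R$-module on the symbols $\emptyset,X_0,\dots,X_{g-1}$. Given $v=\lambda\emptyset+\sum\lambda_aX_a$, put $P=\sum\lambda_aP_a$. There is a unique polynomial $p$, of degree at most $2g-2$, with
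\[
P(z)=p(z)+p(1/z).
\]
The sum $p(z)+p(u-z)$ is invariant under $z\mapsto u-z$, so it is a polynomial in $w$. Its constant term is its value at $z=q$, namely $p(q)+p(q^{-1})=P(q)=0$. We can therefore define linear maps $\tau_0,\dots,\tau_{g-1},\sigma:V\to\R$ by
\begin{equation}\label{deftau}
\begin{gathered}
\lambda w^{g-1}+p(z)+p(u-z)=\sum_{k=1}^{g-1}\tau_k(v)\,w^k,\\
\tau_0(v)=-p(0),\qquad \sigma(v)=p(q).
\end{gathered}
\end{equation}

\begin{lemma}\label{indep}
At every $t$ that is not a root of unity, the functionals $\tau_0,\dots,\tau_{g-1},\sigma$ specialize to a basis of the dual of $V$.
\end{lemma}

\begin{proof}
Specialize $t$, and suppose that all of them vanish on $v$. Then $p$ vanishes at $0$, $q$ and $q^{-1}$. Both $p(z)+p(1/z)$ and $p(z)+p(u-z)$ are divisible by $w^{g-1}$. So $p(1/z)-p(u-z)$ vanishes to order at least $g-1$ at $z=q$.

Suppose that $p\neq0$, and let $c\,(y-q^{-1})^d$ be the leading term of $p(y)$ at $q^{-1}$, where $d\geq1$. The leading term of $p(1/z)-p(u-z)$ at $q$ is
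\[
c\,(q^{-2d}-1)(q-z)^d,
\]
which is nonzero. Hence $d\geq g-1$. The same argument applies with $q$ and $q^{-1}$ exchanged. Together with the zero at the origin, $p$ has at least $2g-1$ zeros, which is impossible. So $p=0$ and $\lambda=0$. The $P_a$ have distinct degrees, so $v=0$.
\end{proof}

\begin{lemma}\label{radial}
Let $\omega$ be a root of unity with $\omega^4\neq1$. As $\varepsilon\to0$ through real values, $\varepsilon^{2k}Z_k(\omega e^{-\varepsilon})$ has a finite nonzero limit. The functions $1,Z_1,\dots,Z_{g-1}$ are linearly independent over $\CC(t)$ on each side of the unit circle.
\end{lemma}

\begin{proof}
Since $Z_k(t)=Z_k(1/t)$, we may take $\varepsilon>0$. We have
\[
Z_k=(q-q^{-1})^{2k}\sum_{j\geq1}\frac{t^{4jk}}{(1-t^{4j})^{2k}} .
\]
Let $r$ be the order of $\omega^4$. If $r$ does not divide $j$, the denominator is bounded away from zero, so these terms add up to $O(1/\varepsilon)$. If $r$ divides $j$, the term is $(2\sinh2j\varepsilon)^{-2k}$. By dominated convergence, $\varepsilon^{2k}$ times the sum tends to $\zeta(2k)/(4r)^{2k}$.

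In a nontrivial relation over $\CC(t)$, choose $\omega$ away from the zeros and poles of the nonzero coefficients. The term of highest index then dominates the others, a contradiction.
\end{proof}

\begin{theorem}\label{closed}
We have $C_0=V\oplus\R D^0$. Extend $\tau_0,\dots,\tau_{g-1},\sigma$ by zero on $D^0$ and on each $C_\xi$ with $\xi\neq0$. They are diffeomorphism invariant traces $K\to\R$, and they are linearly independent at every $t$ that is not a root of unity. For every skein $x$,
\begin{equation}\label{formula}
\YM(x)=\tau_0(x)\pm\sigma(x)+\sum_{k=1}^{g-1}\tau_k(x)\,Z_k(t),
\end{equation}
with the plus sign for $0<|t|<1$ and the minus sign for $|t|>1$.
\end{theorem}

\begin{proof}
Let $v\in V$. By (\ref{zid}),
\begin{equation}\label{tele}
\sum_{j=1}^nP(z_j)=\sum_{j=1}^n\big(p(z_j)+p(u-z_j)\big)-p(0)+p(1/z_n).
\end{equation}
As $n\to\infty$, the number $1/z_n$ tends to $q$ if $|t|<1$ and to $q^{-1}$ if $|t|>1$. Recall that $p(q^{-1})=-p(q)$ and $w(z_j)=[j]^{-2}$. Lemma \ref{values} and (\ref{deftau}) now give (\ref{formula}) for $v$.

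Suppose that the image of $v$ in $C_0$ lies in $\R D^0$. Since $\YM$ is a trace that vanishes on $D^0$, we have $\YM(v)=0$ on both sides of the unit circle. By Lemma \ref{radial}, $\tau_k(v)=0$ for $k\geq1$, and $\tau_0(v)+\sigma(v)=\tau_0(v)-\sigma(v)=0$. So $v=0$ by Lemma \ref{indep}. With Proposition \ref{span} this gives the direct sum, and the extensions are well defined.

They are invariant by Corollary \ref{mcg} and independent by Lemma \ref{indep}. The two sides of (\ref{formula}) are traces that agree on a spanning set of $C$, so they are equal.
\end{proof}

For $|t|<1$ we can expand
\[
Z_k=(q-q^{-1})^{2k}\sum_{j,d\geq1}\binom{d+k-1}{2k-1}\,t^{4jd}.
\]
The binomial coefficient is an odd polynomial in $d$. So the sum is a rational combination of $1$ and the Eisenstein series $E_2,\dots,E_{2k}$ in the variable $t^4$. Lemma \ref{radial} also describes the boundary behavior of the measure of every link.

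\begin{cor}
For $x\in K$, either $\YM(x)$ is a rational function of $t$ on the punctured unit disk, or it is unbounded along the radius to all but finitely many roots of unity. In the second case the unit circle is a natural boundary. The first case occurs exactly when $\tau_k(x)=0$ for all $k\geq1$. \qed
\end{cor}

Both cases occur in genus two. For $X_0$ we find $p=w$, and for $X_1$ we find $p=u-2z$. So for $|t|<1$,
\[
\YM(\emptyset)=Z_1,\qquad \YM(X_0)=2Z_1-1,\qquad \YM(X_1)=-2t^2 .
\]

\section{The Space of Traces}

It remains to find the relations involving $U_1^\xi$ and $D^\xi$. A relation in $C$ comes from a finite identity in $K$, so it has finitely many denominators. It therefore holds modulo commutators in $K_t(\Sigma)$ at all but finitely many roots of unity.

\begin{lemma}\label{nonzero}
If $\xi\neq0$, $\lambda\in\R$ and $\lambda U_1^\xi\in\R D^\xi$, then $\lambda=0$.
\end{lemma}

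\begin{proof}
Let $r\geq 3$ be odd, and let $t$ be a primitive $2r$-th root of unity. The algebra $K_t(\Sigma)$ acts on the space that the $SO(3)$ theory of \cite{BHMV} assigns to $\Sigma$, and the trace of this action is diffeomorphism invariant. Gilmer and Masbaum \cite{GM} showed that its value on a nonseparating curve is $(-r/h^2)^{g-1}$. It suffices to show that the trace vanishes on $D^\xi$ for large $r$, since $\lambda$ then has infinitely many zeros. For $g\geq3$ this follows from $h^2D^\xi=0$.

For $g=2$, use the basis of admissible even colorings of the dumbbell graph \cite{BHMV}. The bar has color $2c$, with $0\leq c\leq(r-3)/2$. Each loop has an even color $i$ with $c\leq i\leq r-2-c$, and its meridian acts by $-q^{i+1}-q^{-i-1}$. As $q$ is a primitive $r$-th root of unity, the sum of these eigenvalues over $i$ is
\[
-\sum_{n=c+1}^{r-1-c}q^n=\sum_{n=-c}^{c}q^n=\nu_{2c+1}.
\]
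The two meridians form a multicurve of type $U_2$, whose trace is therefore
\[
\sum_c\nu_{2c+1}^2=\frac1{h^2}\sum_c\big(q^{2c+1}+q^{-2c-1}-2\big)=-\frac r{h^2}.
\]
This equals the trace of $U_1$.
\end{proof}

In genus two we show that the $D^\xi$ are not torsion, by working near the trivial representation. The filtration by powers of the ideal $J$ below is the one studied by Tsuji \cite{Ts}.

\begin{lemma}\label{sp4}
Let $g=2$ and $\mathfrak m=\ker\epsilon\subset K_{-1}(\Sigma)$. Then the Lie algebra $\mathfrak m/\mathfrak m^2$ is isomorphic to $\mathfrak{sp}_4(\CC)$.
\end{lemma}

\begin{proof}
The dual of $\mathfrak m/\mathfrak m^2$ is the space of derivations $\partial$ at $\epsilon$. Such a derivation is determined by the function $f(x)=\partial(\tr x)$ on $\pi_1(\Sigma)$. The identity $\tr xy+\tr xy^{-1}=\tr x\tr y$ gives
\[
f(xy)+f(xy^{-1})=2f(x)+2f(y).
\]
March\'e and Wolff \cite{MW} show that for any solution of this equation the third difference
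\[
f(xyz)-f(xy)-f(xz)-f(yz)+f(x)+f(y)+f(z)
\]
is a trilinear form on $H_1(\Sigma)$. They also show that it vanishes exactly when $f$ is a quadratic form on $H_1(\Sigma)$.

In genus two the hyperelliptic involution fixes every unoriented simple closed curve up to isotopy \cite{FaM}. So it acts trivially on $K_{-1}(\Sigma)$ and preserves $f$. It acts by $-1$ on $H_1(\Sigma)$, so the trilinear form is zero and $f$ is quadratic. Conversely, let $\varphi\in H^1(\Sigma;\CC)$. Differentiating the character $2\cosh(s\varphi)$ with respect to $s^2$ at $0$ gives $f=\varphi^2$, and these span the quadratic forms.

Hence $\mathfrak m/\mathfrak m^2\cong S^2H_1(\Sigma;\CC)$, with $\tr x-2$ corresponding to $\bar x^2$, where $\bar x$ is the homology class of $x$. By (\ref{goldman}), $\{\bar x^2,\bar y^2\}=4c\,(\bar x\cdot\bar y)\,\bar x\bar y$. Up to scale this is the Poisson bracket of quadratic polynomials on a symplectic $4$-space.
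\end{proof}

\begin{prop}\label{two}
If $g=2$, then no $D^\xi$ is a torsion element of $C$.
\end{prop}

\begin{proof}
Let $\Lambda\supset\R$ be the local ring of $\CC[t]$ at $t=-1$. Its maximal ideal is generated by $h$. Put $B=K\otimes_\R\Lambda$, so that $B/hB=K_{-1}(\Sigma)$. Regard $\epsilon$ as a homomorphism $B\to\CC$, with kernel $J$. Let $D=D^\xi$, and note that $\epsilon(D)=\pm6$. Suppose that $D$ is torsion. Then $h^dD\in\{B,B\}$ for some $d\geq0$. We first show that $h^d\in J^n$ for every $n\geq2$.

Since $\epsilon$ is a Poisson trace, $\{B,B\}\subset J$. The Leibniz rule then gives $\{B,J^a\}\subset J^a$ and $\{J^a,J^b\}\subset J^{a+b-1}$. So the bracket descends to $B_n=B/J^n$. This algebra is finite dimensional over $\CC$, because $J^2+hB=J^2+\CC h$ and $J/(J^2+hB)=\mathfrak m/\mathfrak m^2$.

The Lie algebra $J/J^n$ has the nilpotent ideal $(J^2+\CC h)/J^n$, and the quotient is $\mathfrak{sp}_4(\CC)$ by Lemma \ref{sp4}. By Levi's theorem the quotient lifts to a Lie subalgebra $\mathfrak s\subset J/J^n$. Together $\mathfrak s$ and $h$ span $J/J^2$, so they generate the associative algebra $B_n$. The identity
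\[
\{x*y,z\}=\{x,y*z\}+\{y,z*x\}
\]
and the vanishing of $\{h,\cdot\}$ now give $\{B_n,B_n\}=\{\mathfrak s,B_n\}$. By complete reducibility,
\[
B_n=B_n^{\mathfrak s}\oplus\{B_n,B_n\},
\]
where the first summand consists of the invariants of $\mathfrak s$. Let $\pi$ be the projection onto it. Multiplication by $h$ preserves both summands, so $h^d\pi(D)=\pi(h^dD)=0$. But $\epsilon(\pi(D))=\epsilon(D)\neq0$, so $\pi(D)$ is a unit of $B_n$. Hence $h^d\in J^n$.

We now use the following form of the Artin-Rees lemma \cite[Section 4.2]{MR}. Suppose that an ideal $J$ of a right Noetherian ring is generated by a finite sequence of elements, each central modulo its predecessors. Then for every right ideal $E$ there is an $n$ with $E\cap J^n\subset EJ$.

The ring $B/h^{d+1}B$ is Noetherian, since it has a finite filtration whose quotients are copies of $K_{-1}(\Sigma)$. The image of $J$ is generated by $h$ followed by lifts of generators of $\mathfrak m$, which is a sequence of the required kind. Taking $E$ to be the ideal generated by $h^d$, we get
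\[
h^d\in h^dJ+h^{d+1}B=h^dJ .
\]
As $B$ is free over $\Lambda$, this says that $1\in J$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\mathcal B$ consist of the $2^{2g}+g$ multicurves
\[
\emptyset,\qquad X_0,\dots,X_{g-1},\qquad U_1^\xi\quad(\xi\neq0),
\]
and let $\mathcal D$ consist of the $2^{2g}$ skeins $D^\xi$. Let $t\neq0$ be any complex number that is not a root of unity.
\begin{enumerate}
\item If $g\geq3$, every function $\mathcal B\to\CC$ extends uniquely to a trace on $K_t(\Sigma_g)$. The traces form a space of dimension $2^{2g}+g$, and the diffeomorphism invariant ones a subspace of dimension $g+2$.
\item If $g=2$, every function $\mathcal B\cup\mathcal D\to\CC$ extends uniquely to a trace on $K_t(\Sigma_2)$. The corresponding dimensions are $34$ and $6$.
\item For all $g\geq2$, every function $\mathcal B\cup\mathcal D\to\CC$ extends uniquely to a Poisson trace on $K_{-1}(\Sigma_g)$. The corresponding dimensions are $2^{2g+1}+g$ and $g+4$.
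\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{span}, Theorem \ref{closed} and Lemma \ref{nonzero},
\begin{equation}\label{structure}
C=\R\mathcal B\oplus\bigoplus_\xi\R D^\xi ,
\end{equation}
and the first summand is free on $\mathcal B$. If $g\geq3$, each $\R D^\xi$ is killed by $h^2$, so it specializes to zero at $t$. If $g=2$, each $\R D^\xi$ is free of rank one by Proposition \ref{two}. At $t=-1$, in any genus, each $\R D^\xi$ specializes to a line, because $\epsilon$ is a Poisson trace and $\epsilon(D^\xi)=\pm6$. This gives the three bases.

By Corollary \ref{mcg}, diffeomorphisms fix $\emptyset$, the $X_a$ and $D^0$. They permute the $U_1^\xi$ transitively, and likewise the $D^\xi$ with $\xi\neq0$. Counting orbits gives the dimensions of the invariant traces.
\end{proof}

Use $h$ as a formal parameter at $t=-1$. Say that a Poisson trace {\em can be quantized} if it is the reduction modulo $h$ of an $\R$-linear trace $K\to\CC[[h]]$. Such a trace factors through $C$ and vanishes on torsion. So (\ref{structure}) has the following consequence.

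\begin{cor}
If $g=2$, every Poisson trace can be quantized. If $g\geq3$, a Poisson trace can be quantized if and only if it vanishes on $\mathcal D$. In particular, evaluation at the trivial representation can be quantized for $g=2$ and for no $g\geq3$. \qed
\end{cor}

\section{Roots of Unity}

We do not classify the traces at the remaining roots of unity. The Yang-Mills measure there is nevertheless governed by the same rational functions $\tau_k$.

\begin{theorem}\label{roots}
Let $x\in K$. At $t=e^{\pi i/2r}$, for all sufficiently large $r$,
\begin{equation}\label{finite}
\YM(x)=2\tau_0(x)+\sum_{k=1}^{g-1}\tau_k(x)\sum_{j=1}^{r-1}\frac1{[j]^{2k}} .
\end{equation}
At $t=-1$, where $\YM$ is the symplectic measure,
\[
\YM(x)=\tau_0(x)+\sum_{k=1}^{g-1}\tau_k(x)\,\zeta(2k).
\]
\end{theorem}

\begin{proof}
The expansion of $x$ in $\mathcal B\cup\mathcal D$ is valid for large $r$. Both sides of (\ref{finite}) vanish on the $U_1^\xi$ and the $D^\xi$, so we may take $x\in V$. Apply Lemma \ref{values} and (\ref{tele}) with $n=r-2$. Since $z_{r-1}=0$, the last term of (\ref{tele}) is
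\[
p(1/z_{r-2})=p(z_{r-1})+p(u-z_{r-1})-p(0),
\]
and (\ref{finite}) follows.

For the second formula let $t\to-1$ along the real axis in (\ref{formula}). The left side tends to the measure at $-1$ by \cite[Theorem 4]{BFK}. For real $t$ we have $[j]\geq j$, so $Z_k\to\zeta(2k)$ by dominated convergence. Finally $\sigma$ vanishes at $q=1$, because there $2p(1)=P(1)=0$.
\end{proof}

Some restriction on the approach to $-1$ is needed, although the continuity statement in \cite{BFK} allows any sequence off the unit circle. By Lemma \ref{radial}, $\YM(\emptyset)$ is unbounded in every neighborhood of $-1$. For real $t$ near $-1$ their estimates bound the $i$-th term of (\ref{defYM}) by a constant times $(i+1)^{2-2g}$, and this is the only case we have used.

The sum $\sum_{j=1}^{r-1}\sin^{-2k}(\pi j/r)$ is minus the residue of $r\cot(rz)\sin^{-2k}z$ at $z=0$. It is therefore an even polynomial in $r$ of degree $2k$. So (\ref{finite}) has the form
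\begin{equation}\label{even}
\YM(x)=\sum_{k=0}^{g-1}f_k(t)\,r^{2k},
\end{equation}
where the $f_k\in\QQ(t)$ are obtained from the $\tau_k(x)$ by an invertible triangular matrix. The coefficients in an expansion in powers of $r$ are unique. Indeed, a relation $\sum_k f_k(e^{\pi i/2r})r^k=0$ for all large $r$ is an identity of meromorphic functions of $1/r$, and $\log t$ is transcendental over $\CC(t)$. Separating the powers of the level in this way is the method of \cite{GM}.

Let $\mathcal S$ be the skein module of $\Sigma\times S^1$ over $\QQ(t)$. Inclusion induces a map $\iota:C\otimes\QQ(t)\to\mathcal S$.

\begin{theorem}
The map $\iota$ has rank $2^{2g}+g-1$. Its kernel in $C_0\otimes\QQ(t)$ is the common kernel of $\tau_0,\dots,\tau_{g-1}$. In particular, there is a skein that is zero in $\mathcal S$ and whose Yang-Mills measure is a nonzero rational function on each side of the unit circle.
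\end{theorem}

\begin{proof}
The module $\mathcal S$ is graded by $H_1(\Sigma\times S^1;\ZZ_2)$. By \cite[Theorem 1.1]{DW}, the summand $\mathcal S_0$ has dimension $g+1$, and the summand of a nonzero class $\xi\in H_1(\Sigma;\ZZ_2)$ has the basis $U_1^\xi$. So we need only consider $C_0\otimes\QQ(t)\to\mathcal S_0$.

Take the Witten-Reshetikhin-Turaev invariant of skeins in $\Sigma\times S^1$ at $t=e^{\pi i/2r}$, normalized to agree with $\YM$ on $\Sigma\times I$. On each element of $\mathcal S$ it is defined for all large $r$. If $\iota(x)=0$, then (\ref{even}) vanishes for large $r$, so every $\tau_k(x)$ is zero. Hence the rank on $C_0\otimes\QQ(t)$ is at least $g$.

Let $y$ be the curve $\{\mathrm{pt}\}\times S^1$ with the product framing, and let its powers denote parallel copies. For an even polynomial $f$, the Verlinde formula (see \cite{BHMV}) gives the invariant of $f(y)$ as
\[
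\sum_{j=1}^{r-1}\frac{f(q^j+q^{-j})}{[j]^{2g-2}} .
\]
For $f(y)=(y^2-4)^{g-1}$ this equals $(q-q^{-1})^{2g-2}(r-1)$. It contains an odd power of $r$, so by (\ref{even}) this element of $\mathcal S_0$ is not in the image of $\iota$. The rank on $C_0\otimes\QQ(t)$ is thus exactly $g$, and the kernel is as stated.

By Lemma \ref{indep} there is an $x$ in this kernel with $\sigma(x)\neq0$. By Theorem \ref{closed}, $\YM(x)=\pm\sigma(x)$.
\end{proof}

In genus two the skein can be written down at once. Let $\gamma$ be a nonseparating curve and $\beta$ an essential separating curve. Then
\[
\beta-(t^2+t^{-2})(\gamma^2-2)
\]
is zero in the skein module of $\Sigma_2\times S^1$ over $\QQ(t)$, while its Yang-Mills measure is $t^{-2}-t^2$ for $0<|t|<1$.

\end{document}
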